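\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{assumpA}{Assumption A}
\newtheorem*{assumpB}{Assumption B}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\ut}{\widetilde u}
\newcommand{\Pt}{\widetilde P}
\newcommand{\Yh}{\widehat Y}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\begin{document}
\title[Circle actions with one isolated extremum]{Circle actions on K\"ahler manifolds with three fixed components and one isolated extremum}
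\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify compact K\"ahler manifolds with a holomorphic Hamiltonian circle action that has three fixed components, one extremum being a point. No condition is placed on the other extremum, on the weights, or on the Betti numbers. Up to equivariant biholomorphism, the manifold is a projective space, a quadric, a Grassmannian of $2$-planes, the $10$-dimensional spinor variety, the Cayley plane, a linear section of $\Gr(2,5)$ or of the spinor variety, a blow-up of a projective space, or a projective bundle over a projective space. The equivariant symplectomorphism type is determined as well. The possible weights are found without the K\"ahler hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Consider a Hamiltonian circle action on a connected compact symplectic manifold $(M,\omega)$, with moment map $\phi$. The fixed components are the critical manifolds of $\phi$, and one hopes to identify $M$ when there are few of them. Throughout, the dimension of a symplectic manifold means half its real dimension.

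If there are two fixed components and one is a point, then $M$ is a projective space, by Delzant \cite{D}. Further cases with two components are treated in \cite{LT,Li2}. For three components, Li \cite{Li} proved that if $M$ is K\"ahler, the action is holomorphic, and \emph{both} extrema are points, then $M$ is $\CP^n$ or the quadric $Q^n=\widetilde G_2(\R^{n+2})$. The same paper finds the weights in the symplectic category.

Later work in algebraic geometry mostly concerns \emph{semifree} actions, called equalized in that literature; see \cite{ORSW}. The closest to ours is that of Occhetta and Sol\'a Conde \cite[Section 3]{OS}. They study semifree actions with three critical values and one isolated extremum, and in Picard number one they relate them to the birational transformations classified by Fu and Hwang \cite{FH}. Lindsay \cite{Lin} allows arbitrary weights on prime Fano fourfolds with a fixed component of dimension at least two.

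Here we ask for only one isolated extremum, and we allow arbitrary weights in every dimension.

\begin{assumpA}
$(M,\omega,J)$ is a connected compact K\"ahler manifold of dimension $n$ with an effective holomorphic Hamiltonian circle action. The action has exactly three fixed components $X,Y,Z$, with $\phi(X)<\phi(Y)<\phi(Z)$, and $X$ is a point.
\end{assumpA}

An isolated maximum is reduced to this case by inverting the action. There are four families of examples. We write $k^{[r]}$ for $k$ repeated $r$ times.

\begin{example}\label{ex1}
Let $l,l'\geq1$ be coprime and let $d,m\geq0$. Act linearly on $\CP^{d+m+2}$ with weights $\big(0,l^{[d+1]},(l+l')^{[m+1]}\big)$. Then $Y=\CP^d$ and $Z=\CP^m$.
\end{example}

\begin{example}\label{ex2}
For a submanifold $Y\subset\PP(V)$, let $q_1,\dots,q_r$ be a basis of the quadratic forms vanishing on $Y$. Let $M(Y)$ be the closure of
\[
\{[1:v:q_1(v):\dots:q_r(v)] \mid v\in V\},
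\]
with the action induced by scalar multiplication on $V$. For the following $Y$, the variety $M(Y)$ is smooth \cite[Section 2]{FH}. Its fixed components are a point, $Y$, and the indicated $Z$.
\begin{center}\small
\begin{tabular}{l|l|l}
$Y$ & $M(Y)$ & $Z$\\ \hline
$Q^{d}\subset\CP^{d+1}$, $d\geq1$ & $Q^{d+2}$ & point\\
$\CP^1\times\CP^{d-1}\subset\CP^{2d-1}$, $d\geq3$ & $\Gr(2,d+2)$ & $\Gr(2,d)$\\
$\Gr(2,5)\subset\CP^9$ & spinor variety $\mathbb S_5$ & $\CP^4$\\
$\mathbb S_5\subset\CP^{15}$ & Cayley plane $E_6/P_1$ & $Q^8$\\
section of $\CP^1\times\CP^2$, codim. $1,2$ & section of $\Gr(2,5)$ & $\CP^2$\\
section of $\Gr(2,5)$, codim. $1,2,3$ & section of $\mathbb S_5$ & $\CP^4$
\end{tabular}
\end{center}
In the last two rows, ``section'' means smooth linear section, of the same codimension in both columns.
\end{example}

\begin{example}\label{ex3}
Let $Y\subsetneq\CP^{n-1}$ be any connected closed complex submanifold of the hyperplane at infinity of $\CP^n$. Scalar multiplication on $\C^n$ extends to the blow-up of $\CP^n$ along $Y$. The fixed components are the origin, a copy of $Y$, and the proper transform $Z$ of the hyperplane.
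\end{example}

\begin{example}\label{ex4}
Let $l\geq2$ and $d,m\geq0$. Let $M$ be the bundle of lines in $\cO\oplus\cO(l)^{\oplus(d+1)}$ over $\CP^{m+1}$. It has homogeneous coordinates $x_0,\dots,x_{m+1}$ of bidegree $(1,0)$, $y_0$ of bidegree $(0,1)$, and $y_1,\dots,y_{d+1}$ of bidegree $(l,1)$. Act by $x_0\mapsto\lambda^{-1}x_0$. Then $Z=\{x_0=0\}$, and the fiber over $[1:0:\dots:0]$ contains the point $X$ and $Y=\{y_0=0\}\cong\CP^d$.
\end{example}

Our main result says that there are no others.

\begin{theorem}\label{biho}
Under Assumption A, $M$ is $S^1$-equivariantly biholomorphic to one of the manifolds in Examples~\ref{ex1}--\ref{ex4}. In particular, if $b_2(M)=1$ and the action is not semifree, then $M$ is $\CP^n$.
\end{theorem}

\begin{theorem}\label{symp}
Under Assumption A, let $M'$ be the model given by Theorem~\ref{biho}. Let $\omega'$ be any invariant K\"ahler form on $M'$ whose moment map has the same critical values as $\phi$. Then $(M,\omega)$ and $(M',\omega')$ are $S^1$-equivariantly symplectomorphic. In Examples~\ref{ex1} and~\ref{ex2}, one may take for $\omega'$ a multiple of the Fubini--Study form.
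\end{theorem}

The members of the list for which $Z$ is a point are $\CP^n$ and $Q^n$, so these theorems contain the two main theorems of \cite{Li}. The condition on $X$ cannot simply be omitted: $F\times\CP^2$ has an action with three fixed components for every connected compact K\"ahler manifold $F$.

The analysis of the weights needs no complex structure.

\begin{assumpB}
$(M,\omega)$ is a connected compact symplectic manifold of dimension $n$ with an effective Hamiltonian circle action, and its fixed components are as in Assumption A.
\end{assumpB}

\begin{theorem}\label{weights}
Under Assumption B, put $d=\dim Y$ and $m=n-d-2$. Then $m\geq0$, the normal bundle of $Y$ has exactly one negative weight, and exactly one of the following holds.
\begin{enumerate}
\item $\dim Z=m$, and for some coprime $l,l'\geq1$ the normal weights at $X,Y,Z$ are
\[
\big(l^{[d+1]},(l+l')^{[m+1]}\big),\quad \big(-l,(l')^{[m+1]}\big),\quad \big((-l')^{[d+1]},-(l+l')\big).
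\]
\item The action is semifree and $\dim Z=2m\leq n-2$.
\item The action is semifree and $\dim Z=n-1$.
\item $\dim Z=n-1$, and for some $l\geq2$ the normal weights at $X,Y,Z$ are
\[
\big(l^{[d+1]},1^{[m+1]}\big),\quad\big(-l,1^{[m+1]}\big),\quad(-1).
\]
\end{enumerate}
In cases $(1)$ and $(2)$, $H^2(M;\Z)$ is generated by a positive multiple $x$ of $[\omega]$, and $c_1(M)$ equals $(n+1)x$ and $(d+2)x$ respectively. In cases $(3)$ and $(4)$, $b_2(M)=2$.
\end{theorem}

Theorem~\ref{weights} is the main new ingredient. Its proof combines the rigidity of the Todd genus with a divisibility argument in the localization formula. The latter is in the spirit of the numerical arguments of Ein and Shepherd-Barron \cite{ES} for Cremona transformations. We then identify $M$ in each of the four cases. Our use of the theorems of Kobayashi--Ochiai and Moser follows \cite{Li}.

We claim no novelty for the semifree part of the list, for which see \cite{FH,OS}. We nevertheless derive it in full from \cite{FH}. That paper concerns embedded varieties, so we must show that the ample generator of $\Pic M$ is very ample; Section~\ref{sec.va} supplies the main step. Without the K\"ahler hypothesis we determine the weights, but not the manifold.

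\section{Some preliminary results}

In this section $M$ is a connected compact Hamiltonian $S^1$-manifold of dimension $n$. The action need not be effective. We normalize $\min\phi=0$.

\subsection{Localization and isotropy submanifolds}

For a fixed component $F$, let $N_F=N_F^+\oplus N_F^-$ be the splitting of its normal bundle by the signs of the weights, and let $\lambda_F$ be the rank of $N_F^-$. Both $\phi$ and $-\phi$ are perfect, so for example $b_i(M)=\sum_Fb_{i-2\lambda_F}(F)$. Let $t$ generate $H^2(BS^1;\Z)$. There is a class $\ut\in H^2_{S^1}(M;\R)$ extending $[\omega]$ with
\[
\ut|_F=[\omega|_F]-\phi(F)\,t
\]
for all $F$ \cite[Lemma 2.7]{LT}.

\begin{theorem}\label{loc}
For each $F$, denote by $a_j$ the weights of $N_F$ and by $x_j$ the corresponding formal Chern roots.
\begin{enumerate}
\item[(i)] If $\beta\in H^*_{S^1}(M;\R)$ has degree less than $2n$, then
\[
\sum_F\int_F\frac{\beta|_F}{\prod_j(a_jt+x_j)}=0.
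\]
\item[(ii)] The following rational function of $T$ is constant:
\[
\sum_F\int_F\td(F)\prod_j\frac1{1-T^{a_j}e^{-x_j}}.
\]
\end{enumerate}
\end{theorem}

Part (i) is due to Atiyah--Bott and Berline--Vergne \cite{AB,BV}. Part (ii) is the classical rigidity of the Todd genus \cite{Kos}: by \cite{AS} the sum is an equivariant index, hence a Laurent polynomial, and every term is bounded at $0$ and $\infty$.

For $k>1$, each component of $M^{\Z_k}$ is a compact Hamiltonian $S^1$-manifold. Its weights at a fixed point are those of $M$ that are divisible by $k$. If it is not fixed, it contains at least two fixed components of $M$, namely its minimum and its maximum.

\begin{lemma}[{\cite[Lemma 2.6]{T}}]\label{mod}
At two fixed points in the same component of $M^{\Z_k}$, the multisets of weights agree modulo $k$.
\end{lemma}

\subsection{The case of an isolated minimum}

\begin{lemma}\label{first}
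Suppose the minimum is a point $X$, and let $F$ be a fixed component at the next critical level. Then $\lambda_F=1$.

Suppose also that $F$ is the only fixed component at that level. Let $-l$ be its negative weight, and let $M'$ be a sublevel set just above $F$. Then $H^1_{S^1}(M';\Z)=0$, and the kernel of $H^2_{S^1}(M';\Z)\to H^2_{S^1}(X;\Z)$ is generated by a class $\alpha$ with
\[
\alpha|_F=-lt+c_1(N_F^-),\qquad \ut|_{M'}=\frac{\phi(F)}{l}\,\alpha .
\]
\end{lemma}

\begin{proof}
By Morse theory and the Thom isomorphism, $H^i_{S^1}(M',X)$ is the direct sum of the groups $H^{i-2\lambda_{F'}}_{S^1}(F')$, over the components $F'$ at the level of $F$. All $\lambda_{F'}$ are positive. The class $\ut$ vanishes on $X$, so it comes from $H^2_{S^1}(M',X;\R)$. It does not vanish on $F$, so the summand of $F$ is nonzero and $\lambda_F=1$.

Take for $\alpha$ the image of the Thom class of $N_F^-$. The remaining claims follow from the exact sequence of the pair, and from restricting to a point of $F$.
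\end{proof}

\begin{remark}
By Lemma~\ref{first} and perfection, if $b_2(M)=1$ and the minimum is a point, then there is only one fixed component at the next critical level. So when $b_2(M)=1$, all our theorems hold with ``three critical values'' in place of ``three fixed components''.
\end{remark}

The next lemma is a weak form of Delzant's theorem \cite{D}.

\begin{lemma}\label{two}
Suppose there are exactly two fixed components, an isolated minimum $X$ and a maximum $F$. Then $F$ has a single normal weight $-k$, and all weights at $X$ equal $k$. Moreover, $F$ is diffeomorphic to $\CP^{n-1}$, and $[\omega|_F]$ is $\phi(F)/k$ times a generator of $H^2(F;\Z)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{first}, $N_F$ is a line bundle. A regular level set is equivariantly diffeomorphic both to the unit sphere of $T_XM$ and to the circle bundle of $N_F$, in which all stabilizers are $\Z_k$. So all weights at $X$ equal $k$, and this circle bundle is the Hopf bundle. Now restrict $\ut=\phi(F)\alpha/k$ to $F$.
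\end{proof}

\section{Proof of Theorem~\ref{weights}}

Assumption B holds in this section. By Lemma~\ref{first}, $\lambda_Y=1$. Since $Y$ is not the maximum, $m\geq0$. Put $e=\dim Z$ and $c=n-e$. Write the normal weights at $X$, $Y$ and $Z$ as
\[
(u_1,\dots,u_n),\qquad(-l,w_0,\dots,w_m),\qquad(-v_1,\dots,-v_c),
\]
where all letters denote positive integers. The action is effective, so each list has greatest common divisor $1$.

Suppose first that $c\geq2$. Crossing $Z$ then does not change $H^1_{S^1}$ or $H^2_{S^1}$. So the class $\alpha$ of Lemma~\ref{first} extends to $M$, and $H^2_{S^1}(M;\Z)=\Z t\oplus\Z\alpha$. By the Gysin sequence, the image $x$ of $\alpha$ generates $H^2(M;\Z)\cong\Z$. Rescale $\omega$ so that $\ut=\alpha$. Then
\[
[\omega]=x,\qquad\phi(Y)=l,\qquad\phi(Z)=l+l'
\]
for some positive integer $l'$. We record four facts for $c\geq2$.

\smallskip
(a) \emph{If $F$ and $F'$ lie in one component of $M^{\Z_k}$, then $k$ divides $\phi(F)-\phi(F')$.} Indeed, the restriction of $\alpha$ to $H^2_{\Z_k}(p;\Z)=\Z_k$ is locally constant in $p\in M^{\Z_k}$. In particular, each $w_j$ divides $l'$, and each $v_j$ divides $l'$ or $l+l'$.

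(b) \emph{If $c_1(M)=ix$, then}
\begin{equation}\label{c1}
il=\sum u_j+l-\sum w_j,\qquad i(l+l')=\sum u_j+\sum v_j .
\end{equation}
Indeed, $c_1^{S^1}(M)=(\sum u_j)t+i\alpha$, and we restrict this to points of $Y$ and $Z$.

(c) \emph{$m\leq e$.} Otherwise perfection of $-\phi$ gives $b_{2e+2}(M)=0$, although $x^{e+1}\neq0$.

(d) \emph{If $e\geq1$, then $m\geq1$ and $H^2(M;\Z)\to H^2(Z;\Z)$ is an isomorphism.} Indeed, $b_2(M)=1\leq b_2(Z)$, so $Y$ cannot have index $2$ for $-\phi$. Hence $M$ is obtained from $Z$ by attaching cells of real dimension at least $4$.

\begin{lemma}\label{lower}
If $c\geq2$, then $u_j\geq l$ for all $j$.
\end{lemma}

\begin{proof}
Let $u=\min u_j$, and expand the terms of Theorem~\ref{loc}(ii) at $T=0$. The term of $X$ is $1+rT^u+\cdots$ with $r>0$. The term of $Y$ is $O(T^l)$, and the term of $Z$ is $O(T^{\sum v_j})$. Since the sum is constant, $u\geq\min(l,\sum v_j)$.

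Suppose $u<l$. Then $u\geq\sum v_j\geq2$. Let $N$ be the component of $M^{\Z_u}$ through $X$. If $N$ contained $Z$, then $u$ would divide some $v_j$, and $c\geq2$ would give $\sum v_j>u$. So the fixed set of $N$ is $X\cup Y$. Lemma~\ref{two} now gives $u=l$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weights}]
{\bf Case (I).} Assume $c\geq2$ and some weight at $X$ exceeds $l$.

Let $u>l$ be any such weight. By (a), the component of $M^{\Z_u}$ through $X$ does not contain $Y$. So its fixed set is $X\cup Z$, and $u$ divides $l+l'$. By Lemma~\ref{two}, $u$ occurs exactly $e+1$ times at $X$; moreover exactly one $v_j$ is divisible by $u$, and that $v_j$ equals $u$. We claim that $u=l+l'$.

If $e\geq1$, then $x|_Z$ is a generator by (d), and it is $(l+l')/u$ times a generator by Lemma~\ref{two}. This proves the claim.

If $e=0$, all of the above applies also to the inverse action. Thus $m=0$, $w_0=l'$, every $v_j$ is at least $l'$, and every $v_j>l'$ is a weight at $X$. Let $K$ be the largest weight at $X$. It occurs among the $v_j$, so it is also the largest $v_j$. By Lemma~\ref{mod}, the other $n-1\geq1$ weights on each side can be paired so that $u_j+v_j=K$. Hence $K\geq l+l'$. Since $K$ divides $l+l'$, we get $K=l+l'$, and $u_j=l$ in every pair. This proves the claim.

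By the claim and Lemma~\ref{lower}, the weights at $X$ are $\big(l^{[c-1]},(l+l')^{[e+1]}\big)$. In particular $l$ and $l'$ are coprime. All $v_j\leq l+l'$ by (a), so Lemma~\ref{mod} with $k=l+l'$ shows that the $v_j$ are $\big((l')^{[c-1]},l+l'\big)$. Now \eqref{c1} gives $i=n+1$ and $\sum w_j=(e+1)l'$. Since $w_j\leq l'$ and $m\leq e$, we conclude that $m=e$ and that every $w_j$ equals $l'$. Then $c-1=d+1$, and we are in case (1).

\smallskip
{\bf Case (II).} Assume $c\geq2$ and no weight at $X$ exceeds $l$.

By Lemma~\ref{lower} and effectiveness, $l=1$ and all $u_j=1$. So $X$ is an isolated point of $M^{\Z_k}$ for every $k>1$. By (a), every $v_j$ therefore divides $l'$.

Apply Theorem~\ref{loc}(i) to $(\alpha+t)^{n-1}$. This class restricts to $t^{n-1}$ on $X$, to $x^{n-1}=0$ on $Y$, and to $(x-l't)^{n-1}$ on $Z$. Setting $t=1$ gives
\[
1+\int_Z\frac{(x-l')^{n-1}}{\prod_j(x_j-v_j)}=0 .
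\]
Let $h_k$ be the complete symmetric polynomial of degree $k$. Expanding the integrand, we obtain
\begin{equation}\label{div}
v_1\cdots v_c=(l')^{c-1}I,
\end{equation}
where
\[
I=\sum_{k=0}^e(-1)^k\binom{n-1}{e-k}\int_Zx^{e-k}\,h_k\Big(\frac{l'}{v_1}x_1,\dots,\frac{l'}{v_c}x_c\Big).
\]
Each $l'/v_j$ is an integer. So each $h_k$ here is an integral polynomial in the Chern classes of the weight subbundles of $N_Z$, and $I\in\Z$.

Suppose a prime $p$ divides $l'$. Some $v_j$, say $v_c$, is prime to $p$. The others divide $l'$. Comparing powers of $p$ in \eqref{div}, we see that $p$ divides each of $v_1,\dots,v_{c-1}$. So the component $N$ of $M^{\Z_p}$ through $Z$ has codimension one and is not fixed. It does not contain $X$, so it contains $Y$, and its normal weight there is $-1$.

The equivariant Poincar\'e dual of $N$ vanishes on $X$ and restricts to $-t$ at a point of $Y$. Hence it equals $\alpha$. Restricting to a point of $Z$ gives $v_c=1+l'$, which does not divide $l'$. This is a contradiction.

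Therefore $l'=1$, and the action is semifree. Now \eqref{c1} gives $i=n-m=d+2$ and $2i=n+c$. So $e=2m$, and we are in case (2).

\smallskip
{\bf Case (III).} Assume $c=1$.

Then $v_1=1$, and $b_2(M)=2$ by perfection. For $k>1$, $Z$ is itself a component of $M^{\Z_k}$. So any component of $M^{\Z_k}$ that is not fixed has fixed set $X\cup Y$. Hence all $w_j=1$. By Lemma~\ref{two}, each $u_j$ is $1$ or $l$, and if $l>1$ then $l$ occurs $d+1$ times. We are in case (3) if $l=1$, and in case (4) otherwise.
\end{proof}

\section{Proof of Theorem~\ref{biho}}

Assumption A holds from now on. We use two classification theorems.

\begin{theorem}[\cite{KO}]\label{KO}
Let $L$ be an ample line bundle on a connected compact complex manifold $F$ of dimension $r$. If $c_1(F)=(r+1)c_1(L)$, then $(F,L)\cong(\CP^r,\cO(1))$. If $c_1(F)=r\,c_1(L)$, then $(F,L)\cong(Q^r,\cO(1))$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1 and Section 2]{FH}}]\label{FH}
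Let $Y\subset\PP(V)$ be a connected submanifold that is cut out as a scheme by quadrics. If $M(Y)$ is smooth, then $Y$ is projectively equivalent to one of the manifolds in the table of Example~\ref{ex2}.
\end{theorem}

Since $b_2(M)\leq2$, we have $H^{2,0}(M)=0$, and $M$ is projective. Since $b_1(M)=0$, the identity component of its automorphism group is linear algebraic. So the circle action extends to an algebraic action of $\C^*$.

Let $M^+(F)$ and $M^-(F)$ be the sets of points $p$ such that $\lambda\cdot p$ tends to $F$ as $\lambda\to0$ and $\lambda\to\infty$, respectively. By Bia{\l}ynicki-Birula \cite{BB}, $M^\pm(F)$ is smooth and locally closed, and locally over $F$ it is equivariantly isomorphic to $N_F^\pm$. If the weights of $N_F^\pm$ are all equal, the isomorphism is global. Put
\[
V=M^+(X),\qquad A=\overline{M^+(Y)},\qquad\Yh=M^-(Y)\setminus Y .
\]
Then $V$ is a vector space with weights $u_j$, $A$ is a prime divisor, and $M\setminus V=A\cup Z$. So $\Pic M$ has basis $A$ if $c\geq2$, and basis $A,Z$ if $c=1$. The set $\Yh$ is a closed invariant submanifold of $V\setminus\{0\}$ of dimension $d+1$, and $\Yh/\C^*=Y$. If the action is semifree, this embeds $Y$ in $\PP(V)$.

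\begin{lemma}\label{poles}
Suppose all $w_j=1$. Let $f\neq0$ be a polynomial on $V$, homogeneous of weighted degree $k$, with multiplicity $\mu$ along $\Yh$. Then $f$ has a pole of order $(k-\mu)/l$ along $A$. If $c=1$, it has a pole of order $k$ along $Z$.
\end{lemma}

\begin{proof}
Near a point of $Y$, choose holomorphic coordinates $(y,s,\tau)$ of weights $(0,-l,1)$. Then $A=\{s=0\}$ and $\Yh=\{\tau=0,\ s\neq0\}$. We have $f=\sum g_{jI}(y)s^{-j}\tau^I$, where $lj+|I|=k$. The largest $j$ occurs with the smallest $|I|$, which is $\mu$. Near a point of $Z\setminus A$, the function $f$ is the $(-k)$-th power of the normal coordinate times a nonzero function on $Z$.
\end{proof}

\subsection{The case when $Z$ is a divisor}

\begin{proposition}\label{divisor}
If $c=1$, then the $\C^*$-variety $M$ is determined up to isomorphism by the pair $(V,\Yh)$.
\end{proposition}

\begin{proof}
Let $D=A+lZ$. By Lemma~\ref{poles}, the homogeneous polynomials of weighted degree $l$ are sections of $\cO(D)$. They have no common zero on $V\setminus\{0\}$, because each $u_j$ is $1$ or $l$. By the expansion in the proof of Lemma~\ref{poles}, they have no common zero on $Y$, and hence none on $M^+(Y)$. They are invariant for a linearization that is trivial on the fibers over $Z$, so they have no common zero on $Z$ either. The section $1$ is nonzero at $X$. Thus $D$ is base point free.

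An ample divisor $aA+bZ$ has positive degree on orbit closures from $X$ to $Y$ and from $Y$ to $Z$. This gives $0<la<b$. Adding multiples of $D$, we find that $D+\varepsilon Z$ is ample for all small rational $\varepsilon>0$. By Lemma~\ref{poles}, the section ring of an integral multiple of $D+\varepsilon Z$, with its $\C^*$-action, depends only on $(V,\Yh)$ and $\varepsilon$. Given two manifolds with the same pair, choose $\varepsilon$ small enough for both and take $\operatorname{Proj}$.
\end{proof}

\subsection{The semifree case with $b_2=1$}\label{setup}

Suppose we are in case (2) of Theorem~\ref{weights}. The bundle $L=\cO(A)$ has equivariant Chern class $\alpha$, so it is ample, and $X,Y,Z$ lie at levels $0,1,2$.

The quotients of $V\setminus\{0\}$ and $M^-(Z)\setminus Z$ by $\C^*$ are $\PP(V)$ and $\Pt=\PP(N_Z)$. The second is the blow-up of the first along $Y$, with exceptional divisor $E=(M^+(Y)\setminus Y)/\C^*$. This is the wall-crossing theorem of \cite{GS,Th}; in the coordinates above, the invariant functions are $y$ and $s\tau$. So we have maps
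\[
\PP(V)\xleftarrow{\ \sigma\ }\Pt\xrightarrow{\ \pi\ }Z .
\]
Put $H=\sigma^*\cO(1)$ and $\Theta=\pi^*(L|_Z)$.

For $j=0,1,2$, let $L_j$ be $L$ linearized so as to be trivial over the fixed component at level $j$. Each $L_j$ descends to $\Pt$. The bundle $L_0$ has an invariant section with divisor $A$, so it descends to $\cO(E)$. The bundle $L_1$ descends to the quotient $\PP(V)$ of $M\setminus(X\cup Z)$, where it is $\cO(1)$; so it descends to $H$. The bundle $L_2$ descends to $\Theta$. Since $L_0\otimes L_2=L_1^2$,
\begin{equation}\label{theta}
\Theta=2H-E .
\end{equation}
As $L_1$ and $L_2$ differ by a generating character, $H$ has degree $\pm1$ on lines in the fibers of $\pi$. It is nef, so the degree is $1$.

\begin{proposition}\label{va}
The line bundle $L|_Z$ is very ample.
\end{proposition}

We prove this in Section~\ref{sec.va}. Granting it, we identify $M$.

\begin{proposition}\label{embed}
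In case $(2)$, $Y\subset\PP(V)$ is cut out as a scheme by quadrics, and $M$ is equivariantly isomorphic to $M(Y)$.
\end{proposition}

\begin{proof}
By \eqref{theta}, the space $I_2$ of quadrics through $Y$ equals $H^0(\Pt,\Theta)=H^0(Z,L)$. By Proposition~\ref{va}, $\Theta$ is base point free. So these quadrics have no common zero outside $Y$ and span its conormal spaces. This proves the first claim.

By Lemma~\ref{poles}, $\C\oplus V^*\oplus I_2$ is a space of sections of $L$. It defines an equivariant rational map $\Phi$ from $M$ onto $M(Y)$. The base locus and the ramification locus of $\Phi$ are closed and invariant. If both are empty, then the set of pairs of distinct points with the same image is closed and invariant in $M\times M$. A nonempty closed invariant set contains a fixed point. So it suffices to check that $\Phi$ is defined, immersive and injective at fixed points.

The section $1$ is nonzero at $X$, and $V^*$ gives coordinates there. The sections in $V^*$ embed $Y$, and those in $I_2$ embed $Z$. The three images lie in different weight spaces. Since $d\Phi$ preserves weights, it remains to check that it is injective on $N_Y^-$, $N_Y^+$ and $N_Z$ separately.

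The section $1$ vanishes to first order along $A$, which settles $N_Y^-$. On a fiber of $M^+(Y)=N_Y^+$, the sections in $I_2$ are linear functions. They have no common nonzero root, because $\Theta$ is base point free. Likewise, on a fiber of $M^-(Z)=N_Z$, the sections in $V^*$ are linear functions with no common nonzero root, because $H$ is base point free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{biho}]
We go through the cases of Theorem~\ref{weights}.

In case (1), $M\cong\CP^n$ by Theorem~\ref{KO}. A holomorphic circle action on $\CP^n$ is conjugate to a diagonal one, and this is determined by the weights at $X$. We obtain Example~\ref{ex1}.

In case (2), Proposition~\ref{embed} and Theorem~\ref{FH} give Example~\ref{ex2}.

In case (3), $\Yh$ is the punctured cone over $Y\subset\PP(V)$. The blow-up in Example~\ref{ex3} has the same pair $(V,\Yh)$, so Proposition~\ref{divisor} applies.

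In case (4), $V$ has weights $\big(l^{[d+1]},1^{[m+1]}\big)$. The set $\Yh$ is closed in $V^{\Z_l}\setminus\{0\}$ and has the same dimension, so the two are equal. Example~\ref{ex4} has the same pair, and Proposition~\ref{divisor} applies again.
\end{proof}

\section{Proof of Proposition~\ref{va}}\label{sec.va}

We keep the notation of Subsection~\ref{setup}. The claim is trivial if $m=0$, so assume $m\geq1$. Put $\delta=c-2\geq0$. Then
\[
\dim Z=2m,\qquad d=m+\delta,\qquad n=2m+\delta+2 .
\]
The study of $Y$ through its secant quadrics, lines and second fundamental form follows ideas of Russo \cite{Ru} and of \cite{ES,FH}. We use the following theorem of Ionescu and Russo.

\begin{theorem}[{\cite[Theorem 2.2]{IR}}]\label{IR}
Let $Y\subset\CP^N$ be a nondegenerate, linearly normal manifold of dimension $d$, in which two general points lie on an irreducible conic. Then either $\Pic Y$ is generated by $\cO(1)$, or $Y$ is one of the following:
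\begin{enumerate}
\item[(i)] the quadratic Veronese embedding of $\CP^d$;
\item[(ii)] the blow-up of $\CP^d$ along a linear $\CP^r$, $0\leq r\leq d-2$, embedded by the quadrics through $\CP^r$;
\item[(iii)] a hyperplane section of a Segre variety $\CP^r\times\CP^{r'}$ with $r,r'\geq2$;
\item[(iv)] a Segre variety $\CP^r\times\CP^{r'}$.
\end{enumerate}
\end{theorem}

\subsection{The secant quadrics}

Since $H$ has degree one on the fibers of $\pi$, the map $\sigma$ embeds each fiber as a linear space $\Lambda_z\subset\PP(V)$. Thus $\Pt=\PP(S)\subset\PP(V)\times Z$ for a subbundle $S\subset V\otimes\cO_Z$ of rank $c$, and in $K$-theory
\begin{equation}\label{tangent}
T_{\Pt}=\pi^*T_Z+\pi^*S\otimes\cO(H)-1 .
\end{equation}
By fact (d) of Section 3, $c_1(S)=-\rho\,c_1(L)$ for an integer $\rho$. The blow-up formula gives $c_1(\Pt)=nH-mE=cH+m\Theta$. Comparing with \eqref{tangent},
\begin{equation}\label{index}
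c_1(Z)=(m+\rho)\,c_1(L).
\end{equation}

A point outside $Y$ lies in exactly one $\Lambda_z$. For $y\in Y$, the set
\[
P_y=\{z\in Z\mid y\in\Lambda_z\}
\]
is the fiber $\sigma^{-1}(y)\cong\CP^m$, and $L$ restricts to $\cO(1)$ on it.

By \eqref{theta}, $Y\cap\Lambda_z$ is a quadric in $\Lambda_z$ or all of $\Lambda_z$. For general $z$ it is a smooth quadric of dimension $\delta$, by generic smoothness of $E\to Z$. So the secant lines of $Y$ fill $\PP(V)$. Since $\Theta$ is nef, \eqref{theta} also shows that a secant line not contained in $Y$ is contracted by $\pi$. Hence two general points $y,y'\in Y$ lie in exactly one $\Lambda_z$, and this $z$ is general.

Finally, $H-E$ has degree $-1$ on the fibers of $\pi$, so all its cohomology vanishes. Thus $Y$ is nondegenerate and linearly normal.

\subsection{Three cases}

\begin{proof}[Proof of Proposition~\ref{va}]
{\bf Case (I).} Assume $\delta=0$.

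For general $y,y'$, the submanifolds $P_y$ and $P_{y'}$ meet in one point. The intersection is transverse, by generic smoothness of $E\times_ZE\to Y\times Y$. So the normal bundle $N$ of $P_y$ in $Z$ has Euler number $1$.

The normal bundle of $P_y$ in $\Pt$ is an extension of $\cO(-1)$ by a trivial bundle. The rank two bundle $S|_{P_y}$ contains the constant line $y$. With $h$ the hyperplane class of $P_y$, \eqref{tangent} therefore gives $c(N)=(1-h)/(1-\rho h)$. So $\rho^{m-1}(\rho-1)=1$, which forces $\rho=2$ and $m=1$. By \eqref{index} and Theorem~\ref{KO}, $(Z,L)=(\CP^2,\cO(1))$.

\smallskip
{\bf Case (II).} Assume $\delta\geq1$ and $\Pic Y$ is not generated by $\cO(1)$.

Two general points of $Y$ lie on a smooth quadric of dimension $\delta$, and hence on a smooth conic. So Theorem~\ref{IR} applies, with $d\geq2$ and $N=n-1\leq2d$. This inequality leaves only (ii) with $r=d-2$, and the Segre varieties $\CP^1\times\CP^{d-1}$ and $\CP^2\times\CP^2$. The secant lines of the last one fill only a cubic hypersurface. So $Y$ is a rational normal scroll of codimension $m+1$. Its ideal is generated by the $2\times2$ minors of a $2\times(m+2)$ matrix of linear forms.

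The row space of this matrix defines a morphism $\Pt\to\Gr(2,m+2)$ that pulls $\cO(1)$ back to $\Theta$. It factors through a finite morphism $f\colon Z\to\Gr(2,m+2)$, which is onto because both sides have dimension $2m$. The fibers of $\PP(V)\setminus Y\to\Gr(2,m+2)$ are open subsets of linear spaces, hence irreducible. So $f$ has degree one and is an isomorphism. Thus $L|_Z$ is the Pl\"ucker bundle.

\smallskip
{\bf Case (III).} Assume $\delta\geq1$ and $\Pic Y$ is generated by $\cO(1)$.

Let $\cN$ be the normal bundle of $Y$ in $\PP(V)$, and write $c_1(\cN)=\kappa H$. By \cite[Lemma 15.4]{Ful}, the cokernel of $T_{\Pt}\to\sigma^*T_{\PP(V)}$ is the push-forward from $E$ of the rank $m$ bundle $\sigma^*\cN/\cO_E(E)$. Compute its $\ch_2$ once by \eqref{tangent} and once by Grothendieck--Riemann--Roch. This gives
\[
mH^2+\rho\,H\Theta\equiv\kappa HE-\Big(1+\frac m2\Big)E^2\pmod{\pi^*H^4(Z;\R)} .
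\]
Since $c\geq3$, the classes $H^2$ and $H\Theta$ are independent modulo $\pi^*H^4(Z;\R)$. Substituting $E=2H-\Theta$, we get $m=2\kappa-2m-4$ and $\rho=2m+4-\kappa$. So $m=2a$ is even, and
\begin{equation}\label{kappa}
\kappa=3a+2,\qquad\rho=a+2 .
\end{equation}
Thus $Z$ has dimension $4a$, and $c_1(Z)=(3a+2)c_1(L)$. Lemma~\ref{bound} below shows that $a\leq2$. By Theorem~\ref{KO}, $(Z,L)$ is $(\CP^4,\cO(1))$ or $(Q^8,\cO(1))$.
\end{proof}

We recall a standard fact about lines \cite[II.3]{Kol}. In a projective manifold $F$, every line $\ell$ through a general point is free, that is, $T_F|_\ell$ is globally generated. The lines through that point form a scheme that is smooth of dimension $\deg T_F|_\ell-2$ at $\ell$.

\begin{lemma}\label{bound}
In Case \textup{(III)}, $a\leq2$.
\end{lemma}

\begin{proof}
Suppose $a\geq3$.

\emph{Step 1: lines through a point.} Every $y\in Y$ lies on a line of $Y$. For $\delta\geq2$ this is clear from the quadrics $Y\cap\Lambda_z$. For $\delta=1$, the discriminant of these conics is a section of $L^{2\rho-3}$. It vanishes at some $z\in P_y$, and then $Y\cap\Lambda_z$ is a union of lines.

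Fix a general $y$, and put $T=T_yY$. By \eqref{kappa}, $c_1(Y)=(a+\delta)H$. So the lines of $Y$ through $y$ form a submanifold of $\PP(T)$ of dimension
\[
p=a+\delta-2\geq2 .
\]
Let $\cC$ be one of its components.

\emph{Step 2: a bundle on $\cC$.} The bundle $\cN(-1)$ is globally generated. The bundle $\cN^*(2)$ is nef, because $\Theta|_E$ is nef. Also $\cN(-2)$ has rank $2a+1$ and degree $-a$ on lines. So for $\ell\in\cC$,
\[
\cN(-2)|_\ell\cong\cO^{a+1}\oplus\cO(-1)^a .
\]
Let $W_\ell\subset\cN_y$ be the fiber at $y$ of the trivial summand. These spaces form a subbundle $W\subset\cN_y\otimes\cO_\cC$. Trivial line subbundles of $\cN(-2)|_\ell$ correspond to sections of $E$ over $\ell$ of $\Theta$-degree zero, that is, to sections contracted by $\pi$. Hence, inside $P_y=\PP(\cN_y)$,
\begin{equation}\label{Wl}
\PP(W_\ell)=\{z\mid\ell\subset\Lambda_z\}.
\end{equation}

Let $B\colon T\times T\to\cN_y$ be the second fundamental form of $Y$, and let $\xi\neq0$ be tangent to $\ell$. Since $\ell$ is free, every section of $\cN(-1)|_\ell$ comes from a constant vector of $V$. The sections vanishing at $y$ come from vectors $\eta$ tangent to $Y$ at $y$, and their derivatives at $y$ are, up to sign, the vectors $B(\xi,\eta)$. By the splitting above, these derivatives fill $W_\ell$. Therefore $B(\xi,T)=W_\ell$.

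The kernel of $B(\xi,\cdot)$ thus has dimension $d-a-1=p+1$. Since $B(\xi,\xi)=0$ on the cone over $\cC$, this kernel is exactly the affine tangent space of $\cC$ at $\ell$. So $B$ identifies $N_{\cC/\PP(T)}(-2)$ with $W$. In particular $W(1)$ is globally generated, and for a line $\gamma\subset\cC$,
\begin{equation}\label{degT}
\deg T_\cC|_\gamma=d-2(a+1)-\deg W|_\gamma=\delta-2-\deg W|_\gamma .
\end{equation}

\emph{Step 3: intersections of fibers.} Let $\ell\neq\ell'$ in $\cC$ span a plane $\Pi$, and put $k=\dim(W_\ell\cap W_{\ell'})$. Then $k\geq1$, since $\dim\cN_y=2a+1$. By \eqref{Wl}, $\PP(W_\ell\cap W_{\ell'})$ is the set of $z$ with $\Pi\subset\Lambda_z$. So $k=1$ if $\Pi\not\subset Y$.

If $\Pi\subset Y$, then the line $\gamma$ joining $\ell$ and $\ell'$ lies in $\cC$, and $W_\ell\cap W_{\ell'}$ is contained in every fiber of $W|_\gamma$. As $W(1)$ is globally generated, $\deg W|_\gamma\geq k-a-1$. By \eqref{degT},
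\begin{equation}\label{ineq}
\deg T_\cC|_\gamma\leq p+1-k .
\end{equation}
In particular $\cC$ is not a linear space, because then every such $\Pi$ would lie in $Y$ and the degree would be $p+1$.

Now fix a general $\ell\in\cC$, and let $D$ be the set of $\ell'$ with $\dim(W_\ell\cap W_{\ell'})\geq2$. By \eqref{ineq}, $D\setminus\{\ell\}$ is covered by lines $\gamma$ through $\ell$ with $\deg T_\cC|_\gamma\leq p-1$. These form a family of dimension at most $p-3$. So $D$ has codimension at least $2$ in $\cC$.

\emph{Step 4: the contradiction.} In local frames near $\ell$, the natural map
\[
W_\ell\otimes\cO_\cC\longrightarrow(\cN_y\otimes\cO_\cC)/W
\]
is an $a\times(a+1)$ matrix that vanishes at $\ell$. Its vector $\nu$ of signed maximal minors vanishes to order at least $a$ at $\ell$. Outside $D$, the vector $\nu$ is nonzero and spans the kernel $W_\ell\cap W_{\ell'}$.

Let $\xi'$ be a local holomorphic choice of nonzero vector tangent to $\ell'$. By the symmetry of $B$, the vector $B(\xi,\xi')$ lies in this kernel. So $B(\xi,\xi')=g\nu$ with $g$ holomorphic outside $D$, and $g$ extends across $D$ by Step 3. Hence $B(\xi,\xi')$ vanishes to order at least $a\geq3$ at $\ell'=\ell$.

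By Step 2, the components of $B(\xi,\cdot)$ span all linear forms vanishing on the affine tangent space of $\cC$ at $\ell$. So the second fundamental form of $\cC\subset\PP(T)$ vanishes at the general point $\ell$. This makes $\cC$ a linear space, contrary to Step 3.
\end{proof}

\section{Proof of Theorem~\ref{symp}}

\begin{proof}[Proof of Theorem~\ref{symp}]
Use Theorem~\ref{biho} to regard $\omega$ and $\omega'$ as invariant K\"ahler forms on the same complex manifold $M$. Their classes are determined by the critical values, normalized by $\phi(X)=0$. Indeed, if $c\geq2$, then $[\omega]=\frac{\phi(Y)}l[A]$. If $c=1$, restricting $\ut$ to points of $Y$ and $Z$ gives $[\omega]=\frac{\phi(Y)}l[A]+\phi(Z)[Z]$.

Thus $(1-s)\omega+s\omega'$, for $0\leq s\leq1$, is a path of cohomologous invariant K\"ahler forms. Moser's argument \cite{Mo}, applied with an invariant primitive of $\omega'-\omega$, gives an equivariant diffeomorphism that pulls $\omega'$ back to $\omega$.

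In Examples~\ref{ex1} and~\ref{ex2} we have $b_2=1$. So a multiple of the Fubini--Study form, for an invariant Hermitian inner product, has the required critical values.
\end{proof}

\end{document}
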